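# Saturation for Positroid Varieties and the Interiors of Fence Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a saturation theorem for every positroid variety in $Gr(k,n)$. Weight the subspaces spanned by the cyclic intervals of columns of a general point. If this configuration is semistable, then it has a nonvanishing invariant in the lowest possible degree. The Knutson–Tao saturation theorem is a special case. As an application, we determine for every $m\ge k$ when the $m$-th dilate of a fence complex has an interior lattice point, which gives a formula for the regularity of positroid varieties in this range. We also classify all arithmetically Gorenstein positroid varieties.

## 1. Introduction

The order polytope of a finite poset $P$ has three properties that are rare among lattice polytopes.

1. *(Saturation)* Move its facets by integer distances. If the result is nonempty, it contains a lattice point.
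2. *(Interior points)* Its $m$-th dilate has an interior lattice point exactly when every chain of $P$ has fewer than $m$ elements. This determines the regularity of its toric ring.
3. *(Gorensteinness)* Its toric ring is Gorenstein exactly when $P$ is graded [Hi].

Chang, Enugandla and Hlavinka [CEH] model each positroid variety $\Pi$ by a union $\mathcal F$ of faces of an order polytope, its *fence complex*. They show that lattice points of $m\mathcal F$ and of its interior compute the Hilbert polynomial of $\Pi$ at $m$ and $-m$. We prove analogues of (1)–(3) for positroid varieties. These cannot be as elementary as the originals: every Littlewood–Richardson coefficient counts the interior lattice points of a dilated fence complex (Proposition 5.4).

Let $\Pi_f$ be the positroid variety of a bounded affine permutation $f$, and let $v_1,\dots,v_n\in\mathbb C^k$ be the columns of a general point. For a proper cyclic interval $J$, put $V_J=\operatorname{span}(v_j:j\in J)$ and $r_J=\dim V_J$. Let $X_f\subset\prod_J\mathbb P(\Lambda^{r_J}\mathbb C^k)$ be the closure of the set of such tuples $(V_J)$. Write $M_f(\theta)$ for the part of multidegree $\theta=(\theta_J)$ of its multihomogeneous coordinate ring.

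**Theorem A.** *Let $\theta_J$ and $m$ be nonnegative integers with $\sum_J\theta_Jr_J=km$. The following are equivalent.*

* *(a) $M_f(\theta)^{SL_k}\neq0$.*
* *(b) $M_f(N\theta)^{SL_k}\ne0$ for some $N\geq1$.*
* *(c) $\sum_J\theta_J\dim(U\cap V_J)\le m\dim U$ for every subspace $U\subset\mathbb C^k$.*

When $\theta$ is supported on single nonzero columns, these invariants form a weight space of the dual of a cyclic Demazure module [La]. When $\Pi_f=Gr(k,3k)$ and $\theta$ is supported on the initial segments of three consecutive blocks of $k$ columns, $M_f(\theta)$ is an arbitrary tensor product of three irreducible $SL_k$-modules. Theorem A is then the theorem of Knutson and Tao [KT]. The same proof gives saturation for the Schur module of any diagram whose columns are cyclic intervals (Corollary 4.3).

Our proof allows weights of both signs, and this leads to an analogue of (2). For each $i\in[n]$ with $f(i)\ne i$, put
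$$A_i=[i,f(i)],\qquad B_i=[i+1,f(i)-1].$$
We read an interval of length at least $n$ as $[n]$, and set $V_{[n]}=\mathbb C^k$ and $V_\varnothing=0$. A *subsystem* is a family of subspaces $S_J\subset V_J$ with $S_J\subset S_{J'}$ whenever $J\subset J'$. Let $\widetilde\Pi$ be a resolution of $\Pi_f$, and let $H$ be the Plücker class.

**Theorem B.** *Suppose $\dim\Pi_f>0$, and let $m\ge k$ be an integer. The following are equivalent.*

* *(a) The $m$-th dilate of the fence complex of $\Pi_f$ has an interior lattice point.*
* *(b) Some positive multiple of $K_{\widetilde\Pi}+mH$ is effective.*
* *(c) $\sum_i\dim(S_{A_i}/S_{B_i})\le m\dim S_{[n]}$ for every subsystem $S$.*

*Let $\rho$ be the least real number $m$ satisfying (c). If $\rho>k$, then*
$$\operatorname{reg}\mathbb C[\Pi_f]=\dim\Pi_f+1-\lceil\rho\rceil .$$

We have not been able to treat $m<k$. The analogue of (3) needs no such restriction. Let $Q_f$ be the partial order on $\mathbb Z$ generated by
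$$i\prec j\quad\text{whenever}\quad i<j\le f(i)<f(j)\le i+n. \tag{1.1}$$
A *labeling of degree $d$* is a map $\phi:\mathbb Z\to\mathbb Z$ with $\phi(i+n)=\phi(i)+d$.

**Theorem C.** *A positroid variety $\Pi_f$ of positive dimension is arithmetically Gorenstein if and only if some labeling increases by exactly one along every cover of $Q_f$. If this labeling has degree $d$, the $a$-invariant is $-d$.*

To prove Theorems A and B, we regard $(V_J)$ as a representation of a cylindrical quiver with commutativity relations. Saturation fails for general quivers with relations, because their representations can be obstructed. On the cylinder, we show that an obstruction is a nilpotent endomorphism. The image of a map of minimal rank has no such endomorphism, and this is enough.

### 1.1. Relationship to Previous Work

Derksen and Weyman [DW] proved saturation for acyclic quivers without relations, building on Schofield [Sc]. The dimension count in Theorem 4.2 is modeled on Schofield's, which uses a map of general rank. The variety $X_f$ is a positroid version of Magyar's configuration varieties [Ma]. For toric skew shapes, the multiplicities in Corollary 4.3 are Gromov–Witten invariants [Pa], whose saturation is due to Belkale [Be]. The regularity of matrix Schubert varieties was found by different methods in [PSW].

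Arithmetic Gorensteinness is treated in [CEH] for positroid varieties of border strip shape, and for Richardson varieties following Darayon. Theorem C is in the spirit of the Woo–Yong criterion for Schubert varieties [WY]. The order $Q_f$ is essentially Galashin's affine poset [Ga]. A paper on Gorenstein positroid varieties by Almousa, Buch and Huang is listed as in preparation in [Bu]; we have not seen it.

## 2. Preliminaries

We work over $\mathbb C$. Appending zero columns if necessary, we assume $n\ge3$.

### 2.1. Positroid Varieties

We view a point of $Gr(k,n)$ as a surjection $\mathbb C^n\to\mathbb C^k$. Let $\mathcal V$ be the universal quotient bundle, so that $\det\mathcal V=\mathcal O(1)$. Extend the columns by $v_{i+n}=v_i$, and set
$$f(i)=\min\{j\ge i: v_i\in\operatorname{span}(v_{i+1},\dots,v_j)\}.$$
Then $f$ is a bijection of $\mathbb Z$ with $f(i+n)=f(i)+n$, with $i\le f(i)\le i+n$, and with $\sum_{i=1}^n(f(i)-i)=kn$. It determines the ranks of intervals, and is determined by them, through
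$$r_{[i,j]}-r_{[i+1,j]}=\begin{cases}1&i\le j<f(i),\\0&j\ge f(i).\end{cases}\tag{2.1}$$

The points with a given $f$ form an irreducible stratum $\Pi_f^\circ$ with closure $\Pi_f$. Let $Y$ be the closure of the set of $k\times n$ matrices representing points of $\Pi_f^\circ$. Let $R$ be the homogeneous coordinate ring of $\Pi_f$.

**Theorem 2.1** ([KLS0, KLS1, KLS2]).

1. *$\Pi_f$ has codimension $\ell(f)$ and is the union of the $\Pi_g^\circ$ with $g\ge f$ in affine Bruhat order. Each stratum is isomorphic to an open Richardson variety.*
2. *$R$ is normal and Cohen–Macaulay, and $\Pi_f$ has rational singularities.*
3. *The sum of the positroid varieties of codimension one in $\Pi_f$ is an anticanonical divisor.*
4. *Scheme-theoretic intersections of reduced unions of positroid varieties are reduced.*

We call the divisors in (3) *boundary divisors*. Suppose $\dim\Pi_f>0$. Then the graded canonical module $\omega_R$ is the ideal of their union. Duality for Cohen–Macaulay rings and [CEH, Theorem C] give
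$$\dim(\omega_R)_m=\#\{\text{interior lattice points of }m\mathcal F\}\qquad(m\ge1).\tag{2.2}$$
If $m_0$ is the least degree occurring in $\omega_R$, then $\operatorname{reg}R=\dim\Pi_f+1-m_0$.

### 2.2. Semi-Invariants

Consider an acyclic quiver with relations, and call its representations *modules*. A *weight* $\theta$ assigns an integer to each vertex, and $\theta(M)=\sum_x\theta_x\dim M_x$. A module $V$ is *$\theta$-semistable* if $\theta(V)=0$ and $\theta(S)\le0$ for all submodules $S$.

Let $P(x)$ be the projective module with $\operatorname{Hom}(P(x),M)=M_x$, and put
$$P_0=\bigoplus_{\theta_x>0}P(x)^{\theta_x},\qquad P_1=\bigoplus_{\theta_x<0}P(x)^{-\theta_x},\qquad \mathbb D_\theta=\operatorname{Hom}(P_1,P_0).$$
Each $d\in\mathbb D_\theta$ induces a map $d_V:\operatorname{Hom}(P_0,V)\to\operatorname{Hom}(P_1,V)$. When $\theta(V)=0$, the function $\det d_V$ is a semi-invariant of weight $\theta$. On a family of modules it defines a section of $\bigotimes_x(\det V_x)^{-\theta_x}$.

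**Theorem 2.2** ([Ki]; [DW, DZ, SV]). *If $\theta(V)=0$, the following are equivalent.*

1. *$V$ is $\theta$-semistable.*
2. *For some $N\geq1$, a semi-invariant of weight $N\theta$ is nonzero at $V$.*
3. *For some $N\geq1$ and some $d\in\mathbb D_{N\theta}$, the map $d_V$ is invertible.*

## 3. The Cylindrical Quiver

Our quiver has a source $*$, a sink $[n]$, and one vertex for each cyclic interval of length $1,\dots,n-1$. For $J=[i,j]$, write
$$J^-=[i-1,j],\qquad J^+=[i,j+1],\qquad J^\pm=[i-1,j+1].$$
There is an arrow $*\to\{i\}$ for each $i$. There are two arrows $J\to J^-$ and $J\to J^+$ when $|J|\le n-2$, and one arrow $J\to[n]$ when $|J|=n-1$. For $1\le|J|\le n-2$ we impose the relation $ba=b'a'$ between the paths
$$J\xrightarrow{a}J^-\xrightarrow{b}J^\pm,\qquad J\xrightarrow{a'}J^+\xrightarrow{b'}J^\pm .$$
A matrix $v$ gives a module $V(v)$. It has $V_*=\mathbb C$, the arrow $*\to\{i\}$ sends $1$ to $v_i$, and the other arrows are inclusions.

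For modules $M$ and $N$, let $\mathcal C^0\to\mathcal C^1\to\mathcal C^2$ denote the complex
$$\bigoplus_x\operatorname{Hom}(M_x,N_x)\longrightarrow\bigoplus_{a:x\to y}\operatorname{Hom}(M_x,N_y)\longrightarrow\bigoplus_{1\le|J|\le n-2}\operatorname{Hom}(M_J,N_{J^\pm}),$$
with differentials
$$(\partial g)_a=N_ag_x-g_yM_a,\qquad(\partial\xi)_J=N_b\xi_a+\xi_bM_a-N_{b'}\xi_{a'}-\xi_{b'}M_{a'}.$$
Its terms are exact in $M$ and in $N$. Write $Z^1(M,N)$ for its $1$-cocycles and $E^i(M,N)$ for its cohomology, so that $E^0=\operatorname{Hom}$. Its Euler characteristic $\chi(M,N)$ is a bilinear function of the dimension vectors. For $M=N$, the map $\mathcal C^1\to\mathcal C^2$ is the differential of the relations.

Call $N$ *flabby* if $N_{J^-}\oplus N_{J^+}\to N_{J^\pm}$ is surjective whenever $1\le|J|\le n-2$. Each $V(v)$ is flabby, and quotients of flabby modules are flabby.

**Lemma 3.1.** *If $N$ is flabby, then $E^2(M,N)=0$ for every $M$. In particular, $\dim\operatorname{Hom}(M,N)\ge\chi(M,N)$.*

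*Proof.* Solve $\partial\xi=\zeta$ in order of decreasing $|J|$. When we reach $J$, the maps $\xi_b,\xi_{b'}$ have been chosen and $\xi_a,\xi_{a'}$ have not. By flabbiness, $N_b\xi_a-N_{b'}\xi_{a'}$ can be given any value. ∎

Fix $f$, and let $\beta$ be the dimension vector of $V(v)$ for $v$ in the stratum $\Pi_f^\circ$. In the scheme of modules of dimension $\beta$, let $Z$ be the set of points isomorphic to such a $V(v)$.

**Lemma 3.2.** *The set $Z$ is open, irreducible and smooth, with tangent space $Z^1(V,V)$ at $V$.*

*Proof.* By (2.1), a module of dimension $\beta$ lies in $Z$ exactly when it is generated by $V_*$ and all arrows not starting at $*$ are injective. These conditions are open. The set $Z$ is obtained from an irreducible set of matrices by choosing bases, so it is irreducible. By Lemma 3.1, the differential of the relations is surjective on $Z$. ∎

The next lemma is where the shape of the quiver matters.

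**Lemma 3.3.** *Let $I$ be a submodule of $V\in Z$. If $E^2(I,I)\ne0$, then $I$ has a nonzero nilpotent endomorphism $\eta$. Moreover, $\eta(I_{[n]})\subset I_J$ for every $J$ of length $n-2$.*

*Proof.* Regard each $I_J$ as a subspace of $I_{[n]}$. A nonzero functional on $E^2(I,I)$ has the form $\zeta\mapsto\sum_J\operatorname{tr}(\eta_J\zeta_J)$, for maps $\eta_J:I_{J^\pm}\to I_J$ that are not all zero. It vanishes on every $\partial\xi$, so the coefficient of each $\xi_a$ is zero.

An arrow leaving an interval of length at least two occurs in exactly two relations, with opposite signs. An arrow leaving a singleton occurs in one. This gives three kinds of equations.

* The arrow $[i,j]\to[n]$ gives $\eta_{[i+1,j]}=\eta_{[i,j-1]}$. So the $\eta_J$ with $|J|=n-2$ are all one endomorphism $\eta$ of $I_{[n]}$.
* For $2\le j-i+1\le n-2$, the arrow $[i,j]\to[i-1,j]$ says that $\eta_{[i,j-1]}$ is the restriction of $\eta_{[i,j]}$. So every $\eta_J$ is a restriction of $\eta$, and $\eta\ne0$.
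* The arrows leaving singletons say that $\eta$ vanishes on $I_K$ for $|K|\le2$.

Thus $\eta$ carries the space attached to an interval into the space attached to that interval with both endpoints removed. It is therefore nilpotent and preserves every $I_J$. It kills each $I_{\{i\}}$, so extending it by zero on $I_*$ gives an endomorphism of $I$. ∎

**Lemma 3.4.** *Let $\mathcal G_\gamma$ be the variety of pairs $(V,I)$, where $V\in Z$ and $I\subset V$ is a submodule of dimension $\gamma$ with $E^2(I,I)=0$. Then*
$$\dim\mathcal G_\gamma\le\dim Z+\chi(\gamma,\beta-\gamma).$$

*Proof.* Put $C=V/I$ and consider the maps
$$Z^1(V,V)\to Z^1(I,V)\to Z^1(I,C).$$
The first is surjective because $E^2(C,V)=0$. The second is surjective because $E^2(I,I)=0$.

Remembering only the subspaces $I_x$ maps $\mathcal G_\gamma$ to a product of Grassmannians of dimension $\dim\mathcal C^0(I,C)$. The tangent space to a fiber lies in the kernel of the composite above. Hence
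$$\dim\mathcal G_\gamma\le\dim\mathcal C^0(I,C)+\dim Z-\dim Z^1(I,C).$$
Since $C$ is flabby, $\dim Z^1(I,C)=\dim\mathcal C^1(I,C)-\dim\mathcal C^2(I,C)$. ∎

## 4. Saturation

Until the proof of Theorem A, $\theta$ is an arbitrary weight with $\theta(\beta)=0$. We first show that unobstructed quotients survive scaling.

**Lemma 4.1.** *Suppose that, for general $d\in\mathbb D_\theta$, the module $\operatorname{coker}d$ has a quotient $I$ of dimension $\gamma$ with $E^2(I,I)=0$. Then, for every $N\geq1$ and general $d'\in\mathbb D_{N\theta}$, the module $\operatorname{coker}d'$ has a quotient of dimension $N\gamma$.*

*Proof.* Let $\mathcal Y_N$ be the scheme of triples $(I,\varphi,d)$ such that

* $I$ is a module of dimension $N\gamma$ with $E^2(I,I)=0$;
* $\varphi:P_0^N\to I$ is surjective;
* $d\in\mathbb D_{N\theta}$ satisfies $\varphi d=0$.

The relations on $I$ have surjective differential. The linear map $d\mapsto\varphi d$ is surjective because $P_1$ is projective. So $\mathcal Y_N$ is smooth.

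By hypothesis $\mathcal Y_1\to\mathbb D_\theta$ is dominant, so its differential is surjective at some point $y$. At the point $y^{\oplus N}\in\mathcal Y_N$, the linearized equations are those at $y$ tensored with the space of $N\times N$ matrices. So the differential of $\mathcal Y_N\to\mathbb D_{N\theta}$ is surjective there, and this map is dominant. ∎

**Theorem 4.2.** *If some $V\in Z$ is $\theta$-semistable, then $d_V$ is invertible for general $(d,V)\in\mathbb D_\theta\times Z$.*

*Proof.* Suppose that $d_V$ is never invertible. For each $(d,V)$ there is then a nonzero $\varphi:P_0\to V$ with $\varphi d=0$. Choose one whose image $I$ has least total dimension. A nonzero nilpotent endomorphism $\eta$ of $I$ would give a solution $\eta\varphi\ne0$ with smaller image. So $E^2(I,I)=0$ by Lemma 3.3.

For $\gamma\ne0$, let $\mathcal X_\gamma$ be the variety of triples $(d,V,\varphi)$ with $\varphi d=0$ and $(V,\operatorname{im}\varphi)\in\mathcal G_\gamma$. The images of these finitely many varieties cover $\mathbb D_\theta\times Z$, so one of them dominates. Its fibers are stable under scaling $\varphi$, and therefore
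$$\dim\mathcal X_\gamma\ge\dim\mathbb D_\theta+\dim Z+1 .$$
On the other hand, the nonempty fibers of $\mathcal X_\gamma\to\mathcal G_\gamma$ have dimension
$$\dim\operatorname{Hom}(P_0,I)+\dim\mathbb D_\theta-\dim\operatorname{Hom}(P_1,I)=\dim\mathbb D_\theta+\theta(\gamma).$$
Lemma 3.4 now gives
$$\theta(\gamma)+\chi(\gamma,\beta-\gamma)\ge1.\tag{4.1}$$

By Theorem 2.2, there is an $N$ such that $d'_V$ is invertible for general $(d',V)\in\mathbb D_{N\theta}\times Z$. Fix such a general pair. Since $\mathcal X_\gamma$ dominates $Z$, the module $V$ has a quotient $C$ of dimension $\beta-\gamma$. Since $\mathcal X_\gamma$ dominates $\mathbb D_\theta$, Lemma 4.1 gives a quotient $I'$ of $\operatorname{coker}d'$ of dimension $N\gamma$.

The map $d'_C$ is surjective because $d'_V$ is. So its kernel $\operatorname{Hom}(\operatorname{coker}d',C)$ has dimension $N\theta(C)=-N\theta(\gamma)$. This kernel contains $\operatorname{Hom}(I',C)$, and $C$ is flabby. By Lemma 3.1,
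$$-N\theta(\gamma)\ge\chi(I',C)=N\chi(\gamma,\beta-\gamma).$$
This contradicts (4.1). ∎

*Proof of Theorem A.* Extend $\theta$ to a weight by $\theta_{[n]}=-m$ and $\theta_*=0$. The weights on proper intervals are nonnegative. So, among submodules with $S_{[n]}=U$, the weight is largest for $S_J=U\cap V_J$. Thus (c) says that a general $V\in Z$ is $\theta$-semistable.

Clearly (a) implies (b). An invariant as in (b) lifts to an $SL_k$-invariant polynomial in the Plücker coordinates of the $V_J$. This is a semi-invariant of weight $N\theta$, so (c) follows from Theorem 2.2.

Assume (c). Theorem 4.2 gives a map
$$\bigoplus_JV_J^{\oplus\theta_J}\longrightarrow(\mathbb C^k)^{\oplus m}$$
that is invertible for general $V$, and whose blocks are constant multiples of the inclusions. Its determinant is $SL_k$-invariant. By Laplace expansion, it is a polynomial of multidegree $\theta$ in the Plücker coordinates of the $V_J$. This proves (a). ∎

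Let $D$ be a list of proper cyclic intervals of $[n]$, viewed as the columns of a diagram. Its *Schur module* $\mathcal S_D$ is spanned by the products of minors of a generic $n\times n$ matrix, with one minor on each column set in $D$. Let $ND$ repeat each entry of $D$ exactly $N$ times.

**Corollary 4.3.** *If the irreducible $GL_n$-module $\mathcal S_{N\lambda}$ occurs in $\mathcal S_{ND}$ for some $N\geq1$, then $\mathcal S_\lambda$ occurs in $\mathcal S_D$.*

*Proof.* Take $k=n$, so that $\mathcal S_D=M_f(\theta)$ with $\theta_J$ the multiplicity of $J$ in $D$. Attach a path $F_1\to\dots\to F_{n-1}\to[n]$ to the quiver, with no new relations. Enlarge $Z$ by letting this path carry an arbitrary complete flag.

Lemmas 3.1, 3.2, 3.4 and 4.1 keep their proofs. The spaces $E^2$ do not involve the new path. They vanish for all submodules by the last statement of Lemma 3.3, since the $V_J$ with $|J|=n-2$ intersect in zero. So Theorem 4.2 holds for the enlarged quiver.

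Give $F_a$ the weight $\lambda_{n-a}-\lambda_{n-a+1}$, and put $m=\lambda_1$. The coordinate ring of the flag variety in this multidegree is the $SL_n$-dual of $\mathcal S_\lambda$. So the invariants in the proof of Theorem A now count occurrences of $\mathcal S_\lambda$ in $\mathcal S_D$, and that proof applies. ∎

## 5. Interior Points of Fence Complexes

From now on $\dim\Pi_f>0$. In this section, sums and products involving $A_i$, $B_i$ or $\delta_i$ run over the $i\in[n]$ with $f(i)\ne i$. Writing $s_x=\dim S_x$, define two weights by
$$\kappa(S)=\sum_i(s_{A_i}-s_{B_i}-s_*),\qquad\theta_m(S)=\kappa(S)+m(ks_*-s_{[n]}).$$
Both vanish on $V\in Z$, because $V_{A_i}=\mathbb Cv_i\oplus V_{B_i}$. A proper submodule has $S_*=0$, and so is a subsystem. Thus condition (c) of Theorem B says that a general $V\in Z$ is $\theta_m$-semistable.

**Lemma 5.1.** *For a submodule $S$ of $V\in Z$, we have $\kappa(S)=\chi(S,V)-\chi(V,S)$.*

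*Proof.* By (2.1), for $i<j$ the number
$$r_{[i,j]}-r_{[i+1,j]}-r_{[i,j-1]}+r_{[i+1,j-1]}$$
is $-1$ if $f(i)=j$ and $0$ otherwise. Let $n'$ be the number of nonzero columns. Collecting the coefficient of each $s_x$ gives
$$\chi(S,V)=(1-n')s_*-\sum_is_{B_i}+ks_{[n]},\qquad\chi(V,S)=s_*-\sum_is_{A_i}+ks_{[n]}.$$
For the sink in the second formula, note that the total coefficient of $s_{[n]}$ is
$$k-\sum_{j=1}^n\big(r_{[j,j+n-2]}-r_{[j+1,j+n-2]}\big)=k-\#\{i:A_i=[n]\}.$$
Subtracting the two formulas proves the lemma. ∎

**Proposition 5.2.** *If a general $V\in Z$ is $\theta_m$-semistable, then $(\omega_R)_m\ne0$.*

*Proof.* Theorem 4.2 gives a semi-invariant $G$ of weight $\theta_m$ that is nonzero on $Z$. Define the semi-invariants
$$\delta_i=\det(V_*\oplus V_{B_i}\to V_{A_i}),$$
where $V_*$ maps through $\{i\}$. The product $G\prod_i\delta_i$ is nonzero on $Z$. Its weight is $km$ at $*$, $-m$ at $[n]$, and zero elsewhere.

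Since $\Pi_f$ is normal, the $V_J$ extend from $\Pi_f^\circ$ to subbundles $\mathcal V_J\subset\mathcal V$ outside a subset of codimension two. These form a family of modules. So $G$ and the $\delta_i$ define regular sections of line bundles there. Their product is a section of $\mathcal O(m)$, and it extends to an element of $R_m$.

Let $\Pi_g$ be a boundary divisor. We have $g\ne f$ and $\sum g(j)=\sum f(j)$, so $g(j)<f(j)$ for some $j$. At a general point of $\Pi_g$,
$$v_j\in\operatorname{span}(v_{j+1},\dots,v_{g(j)})\subset\mathcal V_{B_j},$$
and so $\delta_j$ vanishes. Hence the product lies in $\omega_R$. ∎

For the converse we pass to differential forms. Let $\widetilde Y$ be the total space of the bundle $\operatorname{Hom}(\mathcal V,\mathbb C^k)$ on $\widetilde\Pi$. It is a resolution of $Y$. Let $z$ be a local $k\times k$ matrix of fiber coordinates. For $m\ge k$, a section $\sigma$ of $N(K_{\widetilde\Pi}+mH)$ gives a regular $N$-canonical form on $\widetilde Y$:
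$$\Omega=\sigma\,\det(z)^{N(m-k)}(dz)^N,\qquad g^*\Omega=\det(g)^{Nm}\,\Omega\quad(g\in GL_k).\tag{5.1}$$
This is the only place where we use $m\ge k$.

**Proposition 5.3.** *If $m\ge k$ and $N(K_{\widetilde\Pi}+mH)$ is effective for some $N\geq 1$, then a general $V\in Z$ is $\theta_m$-semistable.*

*Proof.* Suppose not.

*Step 1: the destabilizing submodule.* The submodules maximizing $\theta_m$ are closed under sums. Let $S$ be the largest, and put $C=V/S$, $U=S_{[n]}$ and $s=\dim U$. Then $\theta_m(S)>0$ and $S_*=0$.

Quotients of $S$ have nonnegative weight, while nonzero submodules of $C$ have negative weight. So $\operatorname{Hom}(S,C)=0$, and $\chi(S,C)\le0$ by Lemma 3.1. Lemma 5.1 gives
$$ms<\kappa(S)=\chi(S,C)-\chi(C,S)\le-\chi(C,S).\tag{5.2}$$
On a dense $GL_k$-stable open set $Y'\subset Y$, the dimension vector of $S$ is constant, and $S$ is the only submodule of that dimension. We may assume that $v\mapsto U(v)$ is an equivariant morphism on $Y'$.

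*Step 2: affine spaces in $Y$.* Fix a complement $U'$ of $U$, and let $\bar v$ be the projection of $v$ to $(U')^n$. For $\xi\in Z^1(C,S)$, add to each arrow $a:x\to y$ of $V$ the composite
$$V_x\to C_x\xrightarrow{\xi_a}S_y\subset V_y.$$
Along any path, a term involving two added maps vanishes. So the result $V_\xi$ is a module with submodule $S$ and quotient $C$. Its matrix is $v+u(\xi)$ for a linear map $u:Z^1(C,S)\to U^n$.

Let $L$ be the image of $u$. By Lemma 3.2, $V_\xi\in Z$ for general $\xi$. Hence $v+L\subset Y$, and a general $v'\in v+L$ has $U(v')=U$. Choose complements of all the $S_x$, with $U'$ at the sink. A suitable $\xi$ cancels the off-diagonal blocks of the arrows, so $v+L=\bar v+L$.

We now bound the kernel of $u$. Suppose $u(\xi)=0$ and $V_\xi\in Z$. Then there is an isomorphism $V\to V_\xi$ that is the identity at $*$ and at $[n]$. It preserves $S$, by the uniqueness in Step 1. It is the identity on $S$, since each $S_J$ embeds in $U$. It is the identity on $C$, since $C$ is generated at $*$. So it has the form $1+h$, where $h\in\mathcal C^0(C,S)$ and $h_{[n]}=0$.

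Since $h$ determines $\xi$, we get $\dim\ker u\le\dim\mathcal C^0(C,S)-s(k-s)$. Also $\dim Z^1\ge\dim\mathcal C^1-\dim\mathcal C^2$. Therefore
$$e:=\dim L\ge s(k-s)-\chi(C,S).\tag{5.3}$$

*Step 3: a weight count.* Let $b$ range over a smooth dense open subset $B$ of $\{v\in Y':U(v)=U\}$. Shrinking $B$, we may assume that the spaces $L$ form a trivial bundle, with frame $u_1(b),\dots,u_e(b)$. The morphism
$$\Psi:\operatorname{Hom}(U,U')\times B\times\mathbb C^e\to Y,\qquad\Psi(g,b,y)=(1+g)\Big(\bar b+\sum_jy_ju_j(b)\Big)$$
is dominant. For fixed $b$ it is generically injective, because $U(\Psi(g,b,y))=(1+g)U$ determines $g$. So we can replace $B$ by a smooth locally closed subvariety and make $\Psi$ generically étale.

As $\widetilde Y\to Y$ is proper, $\Psi$ lifts to $\widetilde Y$ outside codimension two. So the form (5.1) pulls back to a nonzero regular form
$$P(g,b,y)\,(dg\wedge db\wedge dy)^N,$$
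where $db$ is a local volume form on $B$. Invariance under the unipotent matrices $1+g$ shows that $P$ is independent of $g$.

Let $\lambda(t)$ act by $t$ on $U$ and by $1$ on $U'$. Then $\lambda(t)\Psi(g,b,y)=\Psi(t^{-1}g,b,ty)$. By (5.1), the polynomial $P$ is homogeneous in $y$ of degree $N(ms+s(k-s)-e)$. This degree is negative by (5.2) and (5.3), a contradiction. ∎

*Proof of Theorem B.* Condition (a) implies (b) by (2.2) and rationality of the singularities. Proposition 5.3 gives (b)⇒(c), and Proposition 5.2 gives (c)⇒(a). If $(\omega_R)_m\neq0$, then $(\omega_R)_{m+1}\ne0$. So when $\rho>k$, the least degree in $\omega_R$ is $\lceil\rho\rceil$. ∎

We finish by showing that Theorem B contains Horn's problem.

**Proposition 5.4.** *Let $k\geq2$. Let $\lambda,\mu,\nu$ be partitions with fewer than $k$ parts, whose total size is divisible by $k$. Put*
$$m=(|\lambda|+|\mu|+|\nu|)/k+3(k-1).$$
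*There is a fence complex $\mathcal F$ such that $m\mathcal F$ has exactly $\dim(\mathcal S_\lambda\otimes\mathcal S_\mu\otimes\mathcal S_\nu)^{SL_k}$ interior lattice points.*

*Proof.* Given a complete flag $F_\bullet$ in $\mathbb C^k$, list $\lambda_a-\lambda_{a+1}+2$ vectors in $F_a$ for each $a=1,\dots,k-1$, in that order. Do the same for $\mu$ and $\nu$ with two more flags, and concatenate the lists. The matrices obtained form an irreducible variety defined by rank bounds on intervals. So it is the variety $Y$ of some positroid.

The flags and vectors form a vector bundle $\mathcal E$ of rank $km$ over the product of three flag varieties, and $\mathcal E\to Y$ is a resolution. The canonical bundle of a flag variety is $\bigotimes_a(\det F_a)^2$. Hence the top forms on $\mathcal E$ of scaling weight $km$ are
$$H^0(K\otimes\det\mathcal E^*)\cong(\mathcal S_\lambda\otimes\mathcal S_\mu\otimes\mathcal S_\nu)^*,$$
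by the Borel–Weil theorem.

Regular top forms do not depend on the resolution. On $\widetilde Y$, the $SL_k$-invariant ones of this weight are the forms (5.1) with $N=1$. They are identified with $(\omega_R)_m$, so (2.2) applies. ∎

## 6. Arithmetic Gorensteinness

Let $E$ be the set of covers $i\lessdot j$ of $Q_f$, modulo translation by $n$.

**Lemma 6.1.** *The boundary divisors of $\Pi_f$ are the varieties $D_{ij}=\Pi_{ft_{ij}}$ for $(i\lessdot j)\in E$. Here $t_{ij}$ is the affine transposition.*

*Proof.* The Bruhat covers of $f$ are the $ft_{ij}$ with $i<j$, $i\not\equiv j \pmod n$ and $f(i)<f(j)$, for which no $l$ satisfies both $i<l<j$ and $f(i)<f(l)<f(j)$ [BB, §8.3]. Such a cover is bounded exactly when $(i,j)$ satisfies (1.1).

Suppose $(i,j)$ satisfies (1.1). If such an $l$ exists, then $(i,l)$ and $(l,j)$ also satisfy (1.1). Conversely, every $l$ with $i\prec l\prec j$ satisfies both conditions on $l$. So the bounded Bruhat covers correspond to the covers of $Q_f$. ∎

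The set $I_r(f)=\{f(a):a<r\le f(a)\}$, read modulo $n$, is the lexicographically first basis in the order $r,r+1,\dots$. Let $\Delta_r\in R_1$ be its Plücker coordinate. The stratum $\Pi_f^\circ$ is the locus in $\Pi_f$ where no $\Delta_r$ vanishes [KLS1]. For a labeling $\phi$, set
$$\Delta^\phi=\prod_{r=1}^n\Delta_r^{\phi(r)-\phi(r-1)}.$$

**Lemma 6.2.** *The order of $\Delta^\phi$ along $D_{ij}$ is $\phi(j)-\phi(i)$.*

*Proof.* The coordinate $\Delta_r$ vanishes on $D_{ij}$ exactly when $I_r(ft_{ij})\ne I_r(f)$. By (1.1), this happens exactly when $r\in(i,j]$ modulo $n$. It remains to show that the order of vanishing is then one.

Now $\Pi_f$ lies in the rotated Schubert variety whose first basis is $I_r(f)$. On that variety, $\Delta_r$ cuts out the reduced union of the Schubert divisors, by Hodge's standard monomial theory. So its zero scheme on $\Pi_f$ is reduced, by Theorem 2.1(4). ∎

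**Theorem 6.3.** *The divisor class group of $R$ is*
$$\operatorname{Cl}(R)=\mathbb Z^E\big/\big\{(\phi(j)-\phi(i))_{i\lessdot j}:\phi\text{ a labeling}\big\},$$
*and its canonical class is $-(1,\dots,1)$.*

*Proof.* The product of an open Richardson variety with a suitable affine space is an open subset of a Schubert cell [KL, Lemma A.4]. So $\Pi_f^\circ$ has trivial class group. So does the ring $R'=R[\Delta_1^{-1},\dots,\Delta_n^{-1}]$, whose spectrum is $\Pi_f^\circ\times\mathbb C^*$. Hence $\operatorname{Cl}(R)$ is the quotient of $\mathbb Z^E$ by the divisors of units of $R'$.

Galashin and Lam [GL] proved that $R'$ is a cluster algebra whose frozen variables are the distinct $\Delta_r$. (Their convention becomes ours on reversing the order of the columns.) The units of a cluster algebra are scalar multiples of Laurent monomials in its frozen variables [GLS]. These are the $\Delta^\phi$, so Lemma 6.2 gives the relations. The canonical class is given by Theorem 2.1(3). ∎

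*Proof of Theorem C.* The normal Cohen–Macaulay graded ring $R$ is Gorenstein exactly when its canonical class is zero. By Theorem 6.3, this means that some labeling has $\phi(j)-\phi(i)=1$ on every cover. Then $\Delta^\phi$ generates $\omega_R$, and it has degree $d$. ∎

**Example 6.4.** In $Gr(3,7)$, require $v_1,v_2,v_3$ to be parallel. Then $f=[2,3,6,7,8,11,12]$. Up to translation, the covers of $Q_f$ are
$$3\lessdot4\lessdot5,\qquad5\lessdot6\lessdot7\lessdot10,\qquad5\lessdot8\lessdot9\lessdot10 .$$
There is a labeling of degree $5$ as in Theorem C, so $\Pi_f$ is arithmetically Gorenstein. Its canonical module is generated by
$$p_{245}\,p_{345}\,p_{456}\,p_{567}\,p_{167}\,p_{147}/p_{145}.$$
To compare with Theorem B, let $S_J$ be a fixed line when $r_J=3$ and zero otherwise. Condition (c) for this subsystem reads $5\le m$.

## 7. Further Directions

Orthogonal complements preserve positroid varieties. So (a) and (b) of Theorem B are equivalent for all $m\ge\min(k,n-k)$.

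**Question 7.1.** Are they equivalent for every $m$?

Lemma 3.1 rests on the fact that the span of an interval is the sum of the spans of its two maximal subintervals. General Richardson varieties have no evident presentation of this kind.

**Question 7.2.** Do Theorems A and B have analogues for projected Richardson varieties in other partial flag varieties?

Proposition 5.2 produces a section, and hence a lattice point, without locating that point.

**Problem 7.3.** Given the inequalities of Theorem B, construct an interior lattice point of $m\mathcal F$ directly from fence diagrams.
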